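\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,enumitem,hyperref}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\divv}{\operatorname{div}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}
\title[Diffusion-electromigration systems]{Existence, blow-up and non-uniqueness for diffusion-electromigration systems in space dimension three and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Nernst-Planck-Poisson system with diffusivities that depend on time and space and lie between two positive constants. Bothe, Fischer, Pierre and Rolland constructed global weak solutions for bounded reaction terms and left uniqueness open. We extend their theorem to finite-energy data, Lipschitz domains and association reactions of any order, and obtain $W^{1,1}$-regularity up to the boundary in every dimension. We then show that global well-posedness fails in their setting: smooth data can blow up in every dimension $N\ge3$, and for $N=3$ they can give rise to two different weak solutions. In contrast, bounded radial data always have a global bounded solution if there are no reactions and the diffusivities are radial and Lipschitz in time.
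\end{abstract}
\maketitle

\section{Introduction and Main Results}

We ask how much regularity and uniqueness can be expected for the Nernst-Planck-Poisson system. It governs the concentrations $c_1,\dots,c_P\ge0$ of species $X_i$ with charge numbers $z_i\in\mathbb Z$, and the electrical potential $\Phi$, in a bounded domain $\Omega\subset\R^N$. With all physical constants equal to one, it reads
\begin{gather}
\pa_tc_i+\divv J_i=f_i(t,x,c),\qquad J_i=-d_i(t,x)(\nabla c_i+z_ic_i\nabla\Phi),\label{NP}\\
-\Delta\Phi=\rho:=\textstyle\sum_iz_ic_i,\label{P}\\
J_i\cdot\nu=0,\quad \pa_\nu\Phi+\tau\Phi=\xi\quad\text{on }\pa\Omega,\qquad c(0)=c^0.\label{BC}
\end{gather}

In two dimensions, global well-posedness is classical \cite{BHN,GG}. In three dimensions, global strong solutions are known for constant diffusivities in the following cases:
\begin{enumerate}[label=$(\roman*)$]
\item there are two species \cite{CIL,Lee};
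\item all $d_i$ are equal and all $|z_i|$ are equal \cite{CIL,Lee};
\item the data are small, see \cite{AG} for smallness in $L^{N/2}(\R^N)$.
\end{enumerate}
Without such restrictions, Bothe, Fischer, Pierre and Rolland \cite{BFPR} obtained global weak solutions in every dimension; see \cite{FS} for a three-dimensional result with fluid flow. They allow measurable $d_i$, and assume that $\pa\Omega$ is $C^2$, that $f$ is bounded, and that $c^0\in L^p$ with $p\ge2$, $p>N/2$. Their concentrations belong to $W^{1,1}$ only locally in $\Omega$, unless $N\le3$ and $\xi\in L^q(\pa\Omega)$ with $q>2$. They state uniqueness as an open problem.

We first strengthen their existence theorem. Then we decide whether, under their hypotheses, smooth data have a bounded solution and whether the weak solution is unique. Both answers are negative.

Throughout, $\Omega$ is a bounded connected Lipschitz domain, $Q_T=(0,T)\times\Omega$, and $\ell(x)=\operatorname{dist}(x,\pa\Omega)$. We assume that
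\begin{equation}\label{H1}
\left.\begin{array}{l}
d_i\text{ is measurable, }0<\underline d(T)\le d_i\le\overline d(T)\text{ on }Q_T\text{ for all }T,\\
\tau\in L^\infty(\pa\Omega)^+,\quad\tau\not\equiv0,\quad\xi\in L^2(\pa\Omega),
\end{array}\right\}
\end{equation}
that the initial free energy is finite,
\begin{equation}\label{H2}
c_i^0\ge0,\qquad c_i^0\log c_i^0\in L^1(\Omega),\qquad \textstyle\sum_iz_ic_i^0\in W^{1,2}(\Omega)',
\end{equation}
and that, with $\lambda(y)=1+|y|\log(1+|y|)$,
\begin{equation}\label{H3}
\left.\begin{array}{l}
f\in C([0,\infty)\times\overline\Omega\times\R^P_+),\quad f_i\ge0\text{ if }y_i=0,\quad|\sum_iz_if_i|\le C,\\
\sum_if_i\log(1+y_i)+K|f|\le C_K\lambda(y)\quad\text{for every }K\ge0.
\end{array}\right\}
\end{equation}
We call $(c,\Phi)$ a \emph{finite-energy solution} if $c_i\ge0$ and, for every $T$,
\begin{gather*}
c_i\in C([0,T];L^1(\Omega))\cap L^1(0,T;W^{1,1}(\Omega)),\qquad c_i\log c_i\in L^\infty(0,T;L^1(\Omega)),\\
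\Phi\in L^\infty(0,T;W^{1,2}(\Omega))\cap L^2(0,T;W^{2,2}_{loc}(\Omega)),\\
J_i/\sqrt{1+c_i}\in L^2(Q_T),\qquad f_i(c)\in L^1(Q_T),
\end{gather*}
and, for all $\psi\in C^\infty(\overline{Q_T})$ with $\psi(T)=0$, all $\varphi\in C^\infty(\overline\Omega)$ and a.e.\ $t$,
\begin{gather*}
-\int_{Q_T}(c_i\pa_t\psi+J_i\cdot\nabla\psi)=\int_\Omega c_i^0\psi(0)+\int_{Q_T}f_i(c)\psi,\\
\int_\Omega\nabla\Phi\cdot\nabla\varphi+\int_{\pa\Omega}(\tau\Phi-\xi)\varphi=\int_\Omega\rho\varphi.
\end{gather*}
Such a solution is a weak solution in the sense of \cite[Theorem 1]{BFPR}.

\begin{theorem}\label{th1}
Let $N\ge1$ and assume \eqref{H1}--\eqref{H3}. Then \eqref{NP}--\eqref{BC} has a global finite-energy solution. Moreover, $\sqrt\ell\,\nabla\sqrt{1+c_i}$ and $\sqrt\ell\,\Delta\Phi$ belong to $L^2(Q_T)$ for every $T$.
\end{theorem}

The main difficulty is the boundary integral $\int_{\pa\Omega}\rho\,\pa_\nu\Phi$, which appears when the energy dissipation is expanded. In \cite{BFPR} it is removed by a cut-off. We use instead a weight that depends on the solution and equals the local Debye length on $\pa\Omega$.

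In the next three results, $\Omega$ is the unit ball, $N\ge3$ and $f=0$.

\begin{theorem}\label{th2}
Let $P$ and the $z_i$ be arbitrary and let $\tau>0$, $\xi$ be constants. Let the $d_i$ be radial and satisfy \eqref{H1}, with $\pa_td_i\in L^1(0,T;L^\infty(\Omega))$ for all $T$. Then, for every bounded radial $c^0\ge0$, there is exactly one finite-energy solution for which $c$ is bounded on each $Q_T$.
\end{theorem}

This covers arbitrary constant diffusivities. The condition on $\pa_td_i$ cannot be relaxed from $L^1$ to weak $L^1$ in time, as the next result shows.

\begin{theorem}\label{th3}
Let $\tau=1$ and $\xi=0$. There exist $P\le9$ (with $P=3$ if $N\ge5$), integers $z_i$, a time $T>0$, positive radial $c_i^0\in C^\infty(\overline\Omega)$ and radial $d_i$ satisfying \eqref{H1} with the following properties.
\begin{enumerate}[label=$(\roman*)$]
\item The $d_i$ are smooth on $([0,T]\times\overline\Omega)\setminus\{(T,0)\}$, and $|\pa_td_i|\le C/(T-t)$.
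\item There is a classical solution on $[0,T)$ such that $c_i$ lies between two positive multiples of $(T-t+|x|^2)^{-1}$.
\item No finite-energy solution with these data is bounded on $Q_T$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th4}
For $N=3$, the example of Theorem~\ref{th3} can be chosen, and the $d_i$ extended to $t>T$ between two positive constants, so that there are two different global finite-energy solutions with the smooth initial value $c^0$.
\end{theorem}

Let us outline the two constructions. For Theorem~\ref{th3} we prescribe a self-similar solution and read off the coefficients, as Pierre and Schmitt \cite{PS} did for reaction-diffusion systems. The diffusivities are positive exactly when each species flows down its electrochemical potential. Near the origin all species must flow inwards, and far away they flow outwards. We reverse them one at a time, using charge numbers of very different sizes.

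For Theorem~\ref{th4} we use the diffusivities to open and close gates between concentric shells. The amount of one species in a small ball encodes a bit, and each passage to a larger scale reverses this bit. Starting at an even or at an odd scale gives two solutions. Non-uniqueness from scale-invariant data goes back to Jia and \v Sver\'ak \cite{JS}, and a choice between even and odd scales is used for the Navier-Stokes equations in \cite{CP}.

\begin{remark}
Condition \eqref{H3} holds for bounded, continuous, quasi-positive $f$ and is stable under sums. It also holds for every charge-conserving mass-action reaction $\sum\alpha_iX_i\rightleftharpoons X_l$, of any order. Indeed, its rate is $r=k_+y^\alpha-k_-y_l$, and $|f|\le C|r|$. Moreover $\sum f_i\log(1+y_i)=-r\log\theta$ with $\theta=\prod(1+y_i)^{\alpha_i}/(1+y_l)$. If $r\ge0$ and $\theta\ge e^{CK}$, the left-hand side of the last inequality in \eqref{H3} is nonpositive. Otherwise $|r|\le C_K(1+|y|)$, and the inequality follows.
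\end{remark}

\begin{remark}
Our examples use time-dependent diffusivities and large charge numbers. By Theorem~\ref{th2}, time dependence is unavoidable in a radial example. We do not settle global regularity for constant diffusivities and non-radial data.
\end{remark}

\section{An approximate system}

We discretize time, which leaves the Poisson equation intact. Let $n\in\mathbb N$ and $h=1/n$. Let $\xi^n$ be the truncation of $\xi$ at $\pm n$, and let $d_i^m$ be the mean of $d_i$ over $((m-1)h,mh)$. The function $f^n=f/(1+h|f|)$ is bounded by $n$ and satisfies \eqref{H3} with the same constants. We start from the bounded function $e^{h\Delta}c^0$, where $\Delta$ is the Neumann Laplacian, and solve successively
\begin{equation}\label{scheme}
\frac{c_i^m-c_i^{m-1}}h-\divv\big(d_i^m(\nabla c_i^m+z_ic_i^m\nabla\Phi^m)\big)+hw_i^m=f_i^n(mh,\cdot,c^m).
\end{equation}
Here $w_i^m=c_i^me^{z_i\Phi^m}$, the flux through $\pa\Omega$ is zero, and $\Phi^m$ is the potential of $c^m$ with boundary datum $\xi^n$.

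\begin{lemma}
If $c^{m-1}$ is bounded and nonnegative, then \eqref{scheme} has a weak solution with $c_i^m\ge0$ and $c_i^m,\Phi^m\in W^{1,2}\cap L^\infty$.
\end{lemma}

\begin{proof}
Put $R=n(n\max_i\|c_i^{m-1}\|_\infty+n)$ and let $|\tilde w_i|\le R$. Solve
\[-\Delta\Phi=\textstyle\sum_iz_i\tilde w_i^+e^{-z_i\Phi},\qquad\pa_\nu\Phi+\tau\Phi=\xi^n.\]
Let $\Psi\ge0$ be the bounded solution of the linear problem with data $R\sum|z_i|$ and $n$. Then $\Psi$ is a supersolution and $-\Psi$ a subsolution. Since the right-hand side is nonincreasing in $\Phi$, there is a unique solution with $|\Phi|\le\Psi$, and it depends continuously on $\tilde w\in L^2$. Set $\tilde c_i=\tilde w_i^+e^{-z_i\Phi}$ and solve the Neumann problems
\[-\divv(d_i^me^{-z_i\Phi}\nabla w_i)+(ne^{-z_i\Phi}+h)w_i=nc_i^{m-1}+f_i^n(mh,\cdot,\tilde c).\]
The maximum principle gives $|w_i|\le R$, and $w$ is bounded in $W^{1,2}$. By Schauder's theorem, $\tilde w\mapsto w$ has a fixed point. Testing with $w_i^-$ and using quasi-positivity shows that $w_i\ge0$.
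\end{proof}

From now on $c^n,\Phi^n,w^n,d^n,f^n$ denote the resulting functions of $(t,x)$, piecewise constant in time. Put $u_i=1+c_i$, $j_i=\nabla u_i+z_iu_i\nabla\Phi$, and
\[V=\sum_i\int_\Omega(u_i\log u_i-c_i)+\frac12\int_\Omega|\nabla\Phi|^2+\frac12\int_{\pa\Omega}\tau\Phi^2,\qquad D=\sum_i\int_\Omega\frac{|j_i|^2}{u_i}.\]
By \eqref{H3} with $K=0$, the function $g^n=C_0\lambda(c^n)-\sum_if_i^n\log u_i^n$ is nonnegative.

\begin{lemma}\label{energy}
For every $T$ there is a constant $C$ such that, for all large $n$,
\[\sup_{t\le T}V+\int_0^TD\,dt+\int_{Q_T}\Big(g^n+h\sum_iw_i^n\log^+w_i^n\Big)\le C.\]
\end{lemma}

\begin{proof}
Test \eqref{scheme} with $\log u_i^m+z_i\Phi^m$ and sum over $i$. By convexity, the first term contributes at least $(V^m-V^{m-1})/h$. The gradient of the test function is $j_i/u_i$, and $\nabla c_i+z_ic_i\nabla\Phi=j_i-z_i\nabla\Phi$. So the second term contributes at least $\frac12\underline dD^m-C\|\nabla\Phi^m\|_2^2$. In the third term, the test function is at least $\log w_i^m$. The right-hand side contributes at most $\int_\Omega(C_0\lambda(c^m)+C|\Phi^m|-g^n)$.

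Since $\tau\not\equiv0$, we have $\int_\Omega\lambda(c)+\|\Phi\|_{W^{1,2}}^2\le C(1+V)$. The initial value of $V$ is bounded, because $e^{h\Delta}$ decreases the entropy and is a contraction on $W^{1,2}(\Omega)'$. The discrete Gronwall lemma concludes the proof.
\end{proof}

The next lemma gives the estimate up to the boundary. It does not involve time.

\begin{lemma}\label{layer}
Let $0\le c_i\in W^{1,2}\cap L^\infty$, and let $\Phi\in W^{1,2}$ solve \eqref{P} with $\pa_\nu\Phi=\eta\in L^2(\pa\Omega)$. Then, with $C$ depending only on $\Omega$ and the $z_i$,
\[\sum_i\|u_i\|_{W^{1,1}}+\int_\Omega\ell\Big(\rho^2+\sum_i\frac{|\nabla u_i|^2}{u_i}\Big)\le C\Big(D+\sum_i\|u_i\|_1+\|\eta\|_{L^2(\pa\Omega)}^2\Big).\]
\end{lemma}

\begin{proof}
We may assume that some $z_i\ne0$. Put $p=\sum_{z_i\ne0}u_i$, $q=\sum z_iu_i$ and $\sigma=\sum z_i^2u_i$. Then $1\le p\le\sigma\le Cp$, $q^2\le p\sigma$, and
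\[\nabla p=j'-q\nabla\Phi,\qquad\nabla q=j''-\sigma\nabla\Phi,\qquad\int_\Omega\frac{|j'|^2+|j''|^2}p\le CD,\]
where $j'$ and $j''$ are linear combinations of the $j_i$. We use the weight
\[\omega=\min\{1,\;p^{-1/2}+\tfrac14\ell^2p^{1/2}\}.\]
It satisfies $\omega\ge\min\{1,\ell\}$, $|\pa_p\omega|\le\omega/(2p)$ and $|\pa_\ell\omega|\le\omega\sqrt p/2$. Testing the Poisson equation with $\omega q$ gives
\[\int_\Omega\omega(\sigma|\nabla\Phi|^2+\rho q)=\int_\Omega(\omega j''+q\nabla\omega)\cdot\nabla\Phi-\int_{\pa\Omega}\eta\,q\,p^{-1/2}.\]
Here $\rho q\ge q^2/2-C$, and the bounds on $\omega$ yield
\[q\nabla\omega\cdot\nabla\Phi\le\omega\big(C|j'||\nabla\Phi|+\tfrac34\sigma|\nabla\Phi|^2+\tfrac14q^2\big).\]
Set $\mathcal X=\int_\Omega\omega(p|\nabla\Phi|^2+q^2)$ and $\mathcal Y=\|p\|_{W^{1,1}}$. By the trace theorem in $W^{1,1}$,
\begin{equation}\label{X}
\mathcal X\le C\big(1+D+\|\eta\|_{L^2(\pa\Omega)}\mathcal Y^{1/2}\big).
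\end{equation}

We claim that $\int_\Omega p/\omega\le C\mathcal Y$. We have $p/\omega\le p+p^{3/2}/(1+\ell^2p/4)$, so the claim is clear away from $\pa\Omega$. In a boundary chart, $\ell\ge\kappa s$, where $s\in(0,s_0)$ is the height above the graph and $\kappa>0$. On a vertical segment, let $m=\sup p\le C\int_0^{s_0}(p+|\pa_sp|)\,ds$. By monotonicity in $p$,
\[\int_0^{s_0}\frac{p^{3/2}}{1+\ell^2p/4}\,ds\le\int_0^\infty\frac{m^{3/2}}{1+\kappa^2s^2m/4}\,ds=\frac{\pi m}\kappa.\]
Integrating over the segments proves the claim.

Hence $\int_\Omega p|\nabla\Phi|\le C\sqrt{\mathcal X\mathcal Y}$, and the formula for $\nabla p$ gives $\mathcal Y\le C(\|p\|_1+D+\mathcal X)$. Together with \eqref{X}, this bounds $\mathcal X+\mathcal Y$ by the right-hand side in the lemma. Finally, use $\nabla u_i=j_i-z_iu_i\nabla\Phi$ and $\ell\le C\omega$.
\end{proof}

\section{Proof of Theorem \ref{th1}}\label{S3}

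We pass to subsequences without mention.

\step{Step 1: compactness.} Apply Lemma~\ref{layer} with $\eta=\xi^n-\tau\Phi^n$ and use Lemma~\ref{energy}. Then $c^n$ is bounded in $L^1(0,T;W^{1,1}(\Omega))$, and $\sqrt\ell\,\nabla\sqrt{u_i^n}$ and $\sqrt\ell\,\rho^n$ are bounded in $L^2(Q_T)$. By Lemma~\ref{energy} again, $hw^n\to0$ in $L^1(Q_T)$.

The inequality $\int_\Omega u^{1+1/N}\le C\|u\|_{W^{1,1}}\|u\|_1^{1/N}$ shows that $\lambda(c^n)$ is equi-integrable on $Q_T$. By \eqref{H3}, $K|f^n|\le g^n+C_K\lambda(c^n)$ for every $K$. So $f^n$ is bounded in $L^1(Q_T)$ and equi-integrable too.

Now \eqref{scheme} bounds the total variation in time of $c^n$ with values in $C^1(\overline\Omega)'$. By \cite[Theorem 5]{Si}, a family that is bounded in $L^1(0,T;W^{1,1})$, and whose time translates converge uniformly in $L^1(0,T;C^1(\overline\Omega)')$, is relatively compact in $L^1(Q_T)$. Hence $c^n\to c$ in $L^1(Q_T)$ and a.e., for every $T$. Also $\Phi^n\to\Phi$ weakly$^*$ in $L^\infty(0,T;W^{1,2})$, and $d^n\to d$ a.e.

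\step{Step 2: passage to the limit.} Since $\sqrt{u_i^n}\to\sqrt{u_i}$ in $L^2(Q_T)$, the sequence
\[j_i^n/\sqrt{u_i^n}=2\nabla\sqrt{u_i^n}+z_i\sqrt{u_i^n}\,\nabla\Phi^n\]
converges to $j_i/\sqrt{u_i}$ in distributions, hence weakly in $L^2(Q_T)$. So the fluxes $-d_i^n(j_i^n-z_i\nabla\Phi^n)$ converge to $J_i$ weakly in $L^1(Q_T)$, and $J_i/\sqrt{u_i}\in L^2(Q_T)$. By Vitali's theorem, $f^n\to f(c)$ in $L^1(Q_T)$. Both weak formulations follow.

Next, $\nabla c_i^n=2\sqrt{u_i^n}\,\nabla\sqrt{u_i^n}$ converges weakly to $\nabla c_i$ in $L^1((0,T)\times\Omega')$ for each $\Omega'\Subset\Omega$. The bound on these gradients does not depend on $\Omega'$, so $\nabla c_i\in L^1(Q_T)$. The other bounds pass to the limit by lower semicontinuity. Interior elliptic regularity gives $\Phi\in L^2(0,T;W^{2,2}_{loc})$.

\step{Step 3: continuity in time.} By the equation and the entropy bound, $u=u_i$ has a representative that is weakly continuous in $L^1(\Omega)$. Write $J=J_i$, let a superscript $\eps$ denote mollification in $x$, and let $\zeta\in C_c^\infty(\Omega)$. Then
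\[\frac d{dt}\int_\Omega\zeta\sqrt{u^\eps}=\int_\Omega\frac{\nabla\zeta\cdot J^\eps+\zeta f_i^\eps}{2\sqrt{u^\eps}}-\frac{\zeta\nabla u^\eps\cdot J^\eps}{4(u^\eps)^{3/2}}.\]
By the Cauchy-Schwarz inequality, $|J^\eps|^2/u^\eps\le(|J|^2/u)^\eps$, and likewise for $\nabla u$. So the right-hand side is dominated by a fixed function in $L^1(0,T)$. Letting $\eps\to0$, we find that $\sqrt u$ is weakly continuous in $L^2(\Omega)$. Its squared norm $\int_\Omega u$ is continuous, so it is strongly continuous. Thus $c_i\in C([0,T];L^1(\Omega))$. \qed

\begin{remark}\label{stab}
We record two facts for $f=0$.

$(i)$ For a bounded finite-energy solution, $J_i$ and $\nabla c_i$ lie in $L^2(Q_T)$. Hence the estimates of Lemmas~\ref{energy} and \ref{layer} hold for it. Consider a sequence of such solutions whose diffusivities satisfy \eqref{H1} uniformly and converge a.e., and whose data converge in $L^1$ with $V$ bounded. The proof above shows that a subsequence converges to a finite-energy solution. The fluxes are bounded in $L^2(0,T;L^1)$, so the convergence is also weak in $L^1(\Omega)$, uniformly in time.

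$(ii)$ Two bounded finite-energy solutions with the same data coincide if one of them has $\nabla\Phi\in L^\infty(Q_T)$. To see this, test the difference of the equations with $c_i-\tilde c_i$, use $\|\nabla(\Phi-\tilde\Phi)\|_2\le C\|c-\tilde c\|_2$, and apply Gronwall's lemma.
\end{remark}

\section{Proof of Theorem \ref{th2}}

For radial functions, put $r=|x|$, $k=N-2$, $M_i=\int_0^rc_is^{N-1}ds$ and $q=\sum z_iM_i$. The system becomes
\begin{equation}\label{rad}
\pa_tM_i=d_ir^{N-1}(\pa_rc_i+z_ic_i\pa_r\Phi),\qquad r^{N-1}\pa_r\Phi=-q.
\end{equation}
We use the linear theory \cite{AS,LSU} for nonnegative solutions of $\pa_tv=\divv(d(\nabla v+vb))$, with $d$ between two positive constants. On a parabolic cylinder of radius $R$ where $|b|\le C/R$, it gives three scale-invariant estimates: the interior H\"older estimate, the Harnack inequality, and a bound for the supremum on a smaller cylinder by the mean value. The last one also holds at a no-flux boundary.

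Since $|\nabla\Phi|\le Cr\|c\|_\infty$, a contraction argument in $L^\infty(0,t_0;L^2)$, on a ball of bounded radial functions, gives a local solution. Here $t_0$ depends only on $\|c^0\|_\infty$ and the bounds on $d_i$. The solution is unique by Remark~\ref{stab}. Suppose that its maximal time $T^*$ is finite, so that $c$ is unbounded on $Q_{T^*}$.

Put $p=\sum c_i$. Then \eqref{rad} gives $\sum\pa_tM_i/(d_ir^{N-1})=\pa_rp-r^{2-2N}q\,\pa_rq$. Multiply by $1-r^N$ and integrate over $(0,1)$. The last term gives a nonpositive contribution, because $(1-r^N)r^{2-2N}$ is decreasing and $q=O(r^N)$. Hence
\[\mathcal W(t)=\sum_i\int_0^1\frac{M_i}{d_i}\,\frac{1-r^N}{r^{N-1}}\,dr\]
satisfies
\[\mathcal W'+p(t,0)\le N\sum_iM_i(t,1)+C\max_i\|\pa_td_i(t)\|_\infty\mathcal W.\]
The masses $M_i(t,1)$ are constant. Therefore $\mathcal W$ is bounded and
\begin{equation}\label{origin}
\int_0^{T^*}p(t,0)\,dt<\infty.
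\end{equation}
As $M_i$ is increasing in $r$, we obtain $M_i\le Cr^k$ and $|\nabla\Phi|\le C/r$. The supremum bound, on cylinders of radius a small multiple of $|x|$, yields $c_i\le C|x|^{-2}$ for $t\ge T^*/2$.

Choose $t_n\to T^*$, points $x_n$ and $m_n\to\infty$ such that all concentrations are at most $m_n$ up to time $t_n$, while $c_i(t_n,x_n)\ge m_n/2$ for some $i$. Then $|x_n|\le Cm_n^{-1/2}$. Up to time $t_n$ we also have $|\nabla\Phi|\le C\min\{m_nr,1/r\}\le Cm_n^{1/2}$. The H\"older estimate gives a constant $\theta>0$ with $c_i(t_n-2\theta/m_n,x_n)\ge m_n/4$. By Harnack's inequality, $c_i(t,0)\ge m_n/C$ for $t_n-\theta/m_n\le t\le t_n$. So $p(\cdot,0)$ has integral at least $\theta/C$ over arbitrarily short intervals, which contradicts \eqref{origin}. \qed

\section{Proof of Theorem \ref{th3}}\label{S5}

Let $e_i=(-1)^{i-1}$ and $z_i=e_iZ^{P-i}$, where $P$ is odd and $Z$ is a large integer. With $s=\log(r/\sqrt{T-t})$, we look for a solution of \eqref{rad} of the form
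\[|z_i|M_i=\tfrac1kr^kG_i(s),\qquad|z_i|c_i=r^{-2}H_i(s),\qquad r\pa_r\Phi=E(s).\]
Then $G_i'=k(H_i-G_i)$, which determines $G_i$ from $H_i$ since $G_i(-\infty)=0$. With $L_i=H_i'-2H_i+z_iEH_i$, equations \eqref{rad} become
\begin{equation}\label{prof}
d_i=\frac{e^{2s}G_i'}{2kL_i},\qquad\sum_ie_iG_i=-kE.
\end{equation}

We call $(G,E)$ \emph{admissible} if it is smooth, $H_i>0$, and each $G_i'$ is a smooth positive multiple of $L_i$. This property is preserved when $G$ is multiplied by a positive constant. It is also preserved by $C^2$-small changes of $G_i$ with compact support in $\{G_i'\ne0\}$. We call a profile \emph{neutral} if $\sum e_iH_i=0$. Steps 1--4 produce a neutral admissible profile, and Step 5 restores the Poisson equation.

\step{Step 1: a neutral profile with jumps.} Fix a small $\eta>0$. Let $s_1=0$, and let $s_j-s_{j-1}$ equal $\eta$ for even $j$ and $\log2$ for odd $j\ge3$. For $s<0$, put $H_1=H_2=e^{2s}+\eta e^{4s}$ and let the other $H_i$ vanish. On $(s_{j-1},s_j)$, $j\ge2$, we impose the following rules.
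\begin{enumerate}[label=$(\alph*)$]
\item For even $i<j$, $H_i=G_i(s_i)$. Then $G_i$ is constant, and we call species $i$ \emph{frozen}.
\item If $j$ is even, $H_{j-1}=(1-\eta)G_{j-1}(s_{j-1})$. All remaining $H_i$ with $i\ne j,j+1$ vanish.
\item The profile is neutral and $H_j$ is continuous at $s_{j-1}$. This determines $b_j=H_{j+1}(s_{j-1}+)$ and the constant $H_j-H_{j+1}$.
\item If $b_j>0$, we choose $H_{j+1}$ smooth on $[s_{j-1},s_j]$, such that $e^{-2s}H_{j+1}$ has positive derivative and grows by a factor at most $1+\eta$. We take its initial slope so large that $H_j'>2H_j$ at $s_{j-1}+$.
\end{enumerate}
The freedom in $(d)$ allows us to assume that no $b_j$ vanishes. Each $H_j$ is nondecreasing before $s_j$, so $G_j<H_j$ there as soon as $H_j>0$. For even $j$, this gives
\[b_j=H_{j-1}(s_{j-1}-)-(1-\eta)G_{j-1}(s_{j-1})>0.\]
For odd $j$ we have $b_j=H_j(s_{j-1})-R_j$, where $R_j$ is the sum of the frozen $H_i$.

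Let us compute these numbers in the limit $\eta\to0$. First, $b_3=\frac{2-k}{2+k}$ and $R_3=\frac k{2+k}$. For odd $j\ge3$, on $(s_{j-1},s_j)$ we have $H_{j+1}=b_je^{2(s-s_{j-1})}$ and $H_j=H_{j+1}+R_j$, while $G_j$ and $G_{j+1}$ start from $0$. Put $\gamma=\frac k{k+2}(4-2^{-k})$. At $s_j-$ we find
\[H_{j+1}=4b_j,\qquad G_{j+1}=\gamma b_j,\qquad G_j=\gamma b_j+(1-2^{-k})R_j.\]
Since $b_{j+2}=b_{j+1}-R_{j+2}$ in the limit, it follows that
\[R_{j+2}=R_j+\gamma b_j,\qquad b_{j+2}=(4-2\gamma)b_j-(1-2^{-k})R_j.\]
If $N\ge5$, then $b_3<0$. If $N=4$, then $b_3=0$ and $b_5<0$. If $N=3$, then $\gamma=7/6$, and $3(b_j,R_j)$ takes the values
\[(1,1),\qquad(\tfrac76,\tfrac{13}6),\qquad(\tfrac{31}{36},\tfrac{127}{36})\qquad(j=3,5,7),\]
after which $3b_9=-\frac{71}{216}<0$.

Fix $\eta$ small and let $P$ be the first index with $b_P<0$. Then $P=9$ for $N=3$, $P\le5$ for $N=4$, and $P=3$ for $N\ge5$. Beyond $s_{P-1}$ we change the rules. The even species stay frozen, $H_P$ is continued affinely with $H_P'>2H_P$, and $H_{P-2}=R_P-H_P$. The other $H_i$ vanish. We stop at a point $s_*>s_{P-1}$ so close to $s_{P-1}$ that $H_P'>2H_P$ and $H_{P-2}>0$ still hold. Note that $H_{P-2}$ jumps downwards at $s_{P-1}$, because $H_{P-1}$ does.

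\step{Step 2: the electrical field.} Fix a small $\kappa>0$. Mollify all $G_i$ with a smooth, even, unimodal kernel that is positive exactly on $(-\sigma,\sigma)$, where $\sigma\ll\kappa$. Neutrality is preserved. Put $\Theta_j=H_j'-2H_j$, $\alpha_1=\alpha_2=s_0=-\infty$, and $\alpha_j=s_{j-2}-\sigma$ for $j\ge3$. There are points $t_j$ with $|t_j-s_j|\le\sigma$ for $j<P$, and $t_P=\infty$, such that on $(-\infty,s_*]$:
\begin{itemize}
\item $H_j=0$ before $\alpha_j$, and $H_j,G_j'>0$ on $(\alpha_j,t_j)$.
\item $\Theta_j>0$ on $(\alpha_j,s_{j-1}+2\kappa]$ for $j\ge2$. Also $\Theta_1>0$ before $-\sigma$, and $\Theta_P>0$ on $(\alpha_P,s_*]$.
\item For even $j$, $G_j$ is constant from $t_j$ on.
\item For odd $j<P$, $G_j'$ has a simple zero at $t_j$ and is negative afterwards. From $t_j$ on, $\Theta_j<0$ wherever $H_j>0$. The function $H_j$ vanishes exactly from $s_{j+1}+\sigma$ on, except for $H_{P-2}$, which stays positive.
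\end{itemize}
The last item holds because, before mollification, $H_j$ jumps at $s_j$ from strictly above $G_j$ to strictly below it, and is nonincreasing afterwards. The jump contributes a negative term of order $1/\sigma$ to $H_j'$.

For $j<P$, we can therefore choose a smooth $\omega_j\ge0$, compactly supported in $(s_{j-1}+\kappa,s_j+\kappa)$, such that $\Theta_j+\omega_jH_j>0$ on $(\alpha_j,t_j)$. For even $j$ we require positivity at $t_j$ as well. For odd $j$ we require a simple zero at $t_j$, and negativity afterwards wherever $H_j>0$. None of these choices depends on $Z$.

Now put $E=\sum_{j<P}\omega_j/z_j$. On the support of $\omega_j$,
\[L_i=\Theta_i+(z_i/z_j)\,\omega_jH_i.\]
Apart from $j$ and the frozen species, only $i=j+1$, $i=j+2$ and an odd $i=j-1$ can have $H_i>0$ there. For $i=j+1$, $\Theta_i$ has a positive lower bound and $|z_i/z_j|=1/Z$, so $L_i>0$ for large $Z$. For $i=j+2$, $z_i/z_j>0$ and $L_i\ge\Theta_i>0$. For odd $i=j-1$, $z_i/z_j<0$ and $L_i\le\Theta_i<0$. Thus, for all large $Z$, the profile is admissible except where a species is absent or frozen.

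\step{Step 3: absent and frozen species.} Take $\Lambda$ large, and then $\eps'\ll\eps\ll1$.

Let $\Gamma$ be the function $G$ that corresponds to $H=e^{2s}\exp(\Lambda e^{2s})$. It satisfies $\Gamma'>0$, and $L>0$ for every $z_i$. For $i\ge3$, add $\eps\Gamma$ to $G_i$, multiplied by a cut-off that passes from $1$ to $0$ inside $(\alpha_i,t_i)$.

The function $-e^{-\Lambda s}$ has $H>0$ and $L<0$. For odd $i\le P-4$, add $-\eps e^{-\Lambda s}$ to $G_i$, multiplied by a cut-off that passes from $0$ to $1$ inside $(t_i,s_{i+1})$. The inequality $G_i'<0$ persists there. Now all $H_i$ are positive, and the signs are correct wherever a species is not frozen.

For even $i$, we have $L_i=(z_iE-2)H_i$ on $[t_i,s_*]$. The zero sets of these functions are disjoint compact subsets of $\{E<0\}$. In particular they avoid the points $t_j$ with $j$ odd, where $E>0$. Replace $G_i'$ by $G_i'+\eps'\chi_iL_i$, where $\chi_i$ passes from $0$ to $1$ just before $t_i$. This changes $L_i$ by $O(\eps')$. Change $E$ by $O(\eps')$ near the zero set of $L_i$, so that $L_i$ regains its former value on a neighbourhood of this set. There $G_i'=\eps'L_i$. The other $L_j$ do not vanish near this set and keep their signs. The profile is now admissible.

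These changes create a defect $\sum e_iG_i=O(\eps)$. Remove it with a fixed partition of unity subordinate to the intervals $(\alpha_i,t_i)$, which cover $(-\infty,s_*]$. On the compact parts of the supports, $H_i$, $G_i'$ and $L_i$ have positive lower bounds independent of $\eps$. Near $-\infty$ the defect is a multiple of $\eps\Gamma$, and we assign it to species $1$. This changes $G_1'$ by $O(\eps e^{2s})$ and $L_1$ by $O(\eps e^{4s})$, which is harmless.

We obtain a neutral admissible profile on $(-\infty,s_*]$. Near $-\infty$, $E=0$ and each $e^{-2s}H_i$ is a smooth function of $e^{2s}$, with positive value and derivative at $0$. At $s_*$ we have $E=0$, $G_P'>0$, and $G_i'<0$ for $i<P$.

\step{Step 4: the last species and the far field.} Beyond $s_*$, take $E=4$, $H_i'=-H_i$ for even $i$, and $H_i'=-\Lambda H_i$ for odd $i<P$, with $\Lambda>4z_1$. Define $H_P$ by neutrality. Then $L_i<0$ for $i<P$, and since $z_P=1$,
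\[L_P=H_P'+2H_P=\sum_{i\text{ even}}H_i+(\Lambda-2)\sum_{i<P\text{ odd}}H_i>0.\]
For fixed $H$, the $L_i$ are affine in $(H',E)$. So we can pass smoothly from the old values of $(H',E)$ to the new ones on a very short interval, without changing any sign.

The identity $(H_i-G_i)'=H_i'-k(H_i-G_i)$ shows that $G_i'$ stays negative for $i<P$. The function $H_P$ is a difference of positive multiples of $e^{-s}$ and $e^{-\Lambda s}$. It stays positive, has at most one critical point, and tends to zero. Hence $G_P'$ has a first zero. By the same identity, $H_P'<0$ from that point on, the zero is simple, and $G_P'<0$ afterwards. Near this point, decrease $E$ from $4$ to $0$ so that $L_P$ has a simple zero at the same place and is negative afterwards. The other $L_i$ stay negative.

Now $E=0$ and all $G_i'$ are negative. Every neutral continuation with positive nonincreasing $H_i$ is admissible. Given any $a_i>0$ with $\sum e_ia_i=0$, we can thus arrange that $H_i=\theta a_i$ for large $s$, with a small $\theta>0$. Then $G_i=\theta a_i+g_ie^{-ks}$, with $g_i>0$ and $\sum e_ig_i=0$. Far out, replace $e^{-ks}$ by a function whose logarithmic derivative passes smoothly from $-k$ to $-2$. Admissibility is preserved, since $L_i=-2\theta a_i+o(1)$.

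\step{Step 5: the Poisson equation.} Multiply $G$ by $A/\theta$, with $A$ large. The sets $\{G_i'\ne0\}$ cover the compact support of $E$. With a subordinate partition of unity, modify the $G_i$ so that $\sum e_iG_i=-kE$. Relative to $G$, this change is $O(1/A)$ in $C^2$. So for all large $A$ we have an admissible solution of \eqref{prof}. For large $s$, with new constants $g_i$,
\[E=0,\qquad G_i=Aa_i+g_ie^{-2s},\qquad g_i>0,\qquad\textstyle\sum e_ig_i=0.\]
The $d_i$ given by \eqref{prof} are smooth functions of $e^{2s}$ near $s=-\infty$ and of $e^{-2s}$ near $s=+\infty$, with positive limits. So they lie between positive constants and satisfy $(i)$.

\step{Step 6: the boundary condition.} Choose smooth functions $w,v$ on $(0,1]$ that equal $r^{-2}$ and $r^{k-2}/k$, respectively, for $r\le1/2$. We require that $w'<0<v$ on $(0,1)$, that $w(1)>0$ and $w'(1)=0<w''(1)$, and that $v=1-r^N$ near $r=1$. For $r\ge1/4$, put $\Phi=0$ and
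\[|z_i|M_i=Aa_i\int_0^rw(r')\,r'^{\,N-1}dr'+g_i(T-t)v(r).\]
If $T$ is small, this agrees with the self-similar solution for $1/4\le r\le1/2$. It is neutral, it satisfies \eqref{BC}, and it solves \eqref{rad} with
\[d_i=\frac{-g_iv}{r^{N-1}\big(Aa_iw'+g_i(T-t)(r^{1-N}v')'\big)}.\]
For small $T$, both $c_i$ and $d_i$ are smooth and positive up to $r=1$. This proves $(i)$ and $(ii)$, and $(iii)$ follows from Remark~\ref{stab}. \qed

\medskip
With $\varrho^2=T-t+|x|^2$, this solution satisfies $|\nabla c|\le C\varrho^{-3}$ and $|\nabla\Phi|\le C\varrho^{-1}$. Hence it is a finite-energy solution on $[0,T]$, with final value
\begin{equation}\label{trace}
c_i(T)=Aa_iw/|z_i|.
\end{equation}
The function $w$ is fixed. We may take any large $Z$, then any positive $a$ with $\sum e_ia_i=0$, and then any large $A$.

\section{Proof of Theorem \ref{th4}}

Let $N=3$ and $P=9$. Put $\eps=10^{-2}$, $a_1=\eps$, $a_2=1+\eps$ and $a_i=1$ for $i\ge3$. It suffices to find diffusivities for which the initial value \eqref{trace} has two solutions. We move the time $T$ to $0$. Species $1,2,3$ will be called $X,W,Y$. Their charge numbers are in the ratio $Z^2:-Z:1$. The other six species carry no net charge initially and will hardly move.

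\step{Step 1: the diffusivities.} Let $r_n=100^{-n}$ for $n\ge1$. \emph{Stage $n$} is the time interval $(r_{n+1}^2,r_n^2)$. To describe it, we measure length in units of $r_n$ and time in units of $r_n^2$. In this section $u_i=r_n^2|z_i|c_i/A$, so that $-\Delta\Phi=A\sum e_iu_i$. The \emph{mass} of species $i$ in an interval $I$ is $\int_Iu_ir^2dr$. We write $X_I,W_I,Y_I$ for the first three masses. We use the intervals
\[I_0=(0,\tfrac1{100}),\quad S=(\tfrac1{100},1),\quad I_1=(0,1),\quad I_2=(1,2),\quad I_3=(2,3).\]

All $d_i$ equal a small number $\delta$, except during certain \emph{operations}. Let $I=(a,b)$ and $I'=(b,c)$ be adjacent, and let $U\in\{W,Y\}$. During the operation $(U;I|I')$, species $X$ and $U$ have diffusivity $1/\delta$ on $(\max\{a,1/A\},c)$. The remaining one of $W,Y$ has diffusivity $1/\delta$ on the same interval with $[b-1/A,b+1/A]$ removed. Let $F_i$ be the set where $d_i=1/\delta$.

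Each stage is divided into $8004$ equal time slots. They contain, in this order:
\begin{enumerate}[label=$(\alph*)$]
\item $(W;S|I_2)$ and $(W;I_2|I_3)$;
\item $4000$ repetitions of the pair $(W;I_1|I_2)$, $(Y;I_1|I_2)$;
\item $(Y;I_2|I_3)$ and $(Y;I_1|I_2)$.
\end{enumerate}
Each operation starts with its slot and ends at a time within the slot, chosen below.

Let $c^{(m)}$ be the solution that starts at time $r_{m+1}^2$ from \eqref{trace}, replaced by its mean value on the ball $B_{3r_{m+1}}$. The $d_i$ are radial and piecewise constant in time, so $c^{(m)}$ exists and is bounded on finite time intervals by Theorem~\ref{th2}. We run $c^{(m)}$ and $c^{(m+1)}$ with the same diffusivities.

\step{Step 2: estimates.} Fix $n\le m$ and $c=c^{(m)}$. In the original variables, put $\bar c_i=Aa_i\min\{w,(4r_n)^{-2}\}/|z_i|$, $\mu_i=\log c_i+z_i\Phi$ and
\[\mathcal E=\sum_i\int_\Omega\Big(c_i\log\frac{c_i}{\bar c_i}-c_i+\bar c_i\Big)+\frac12\int_\Omega|\nabla\Phi|^2.\]
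Initially $\mathcal E\le CAr_n$. Up to time $r_n^2$, we have $d_i=\delta\le1$ wherever $\nabla\bar c_i\ne0$. The total charge is zero, so $\Phi=0$ on $\pa\Omega$. Testing with $\mu_i-\log\bar c_i$ therefore gives
\[\mathcal E'+\frac12\sum_i\int_\Omega d_ic_i|\nabla\mu_i|^2\le C\sum_i\int_{|x|>4r_n}\frac{c_i}{|x|^2}\le C\Big(\frac A{r_n}+\frac{\mathcal E}{r_n^2}\Big).\]
Apply Gronwall's lemma and pass to the units of stage $n$. Over the whole time up to the end of this stage, we obtain
\begin{equation}\label{B}
\sup_t\int_{B_4}\Big(\sum_iu_i\log(2+u_i)+\frac{|\nabla\Phi|^2}A\Big)+\sum_i\iint d_iu_i|\nabla\mu_i|^2\le C.
\end{equation}
Here $C$ depends on $Z$, but not on $A,\delta,m,n$ or the switching times.

By \eqref{B}, we can end each operation at a time when
\begin{equation}\label{good}
\sum_i\int_{F_i}u_i|\nabla\mu_i|^2\le C\delta
\end{equation}
holds for both solutions (for $c^{(m+1)}$ alone in stage $m+1$). We do so.

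Also, let $\varphi$ be Lipschitz and supported in $B_4$, and suppose that $d_i=\delta$ on the support of $\nabla\varphi$ during some time interval. By \eqref{B} and the Cauchy-Schwarz inequality, during that interval
\begin{equation}\label{frozen}
\int u_i\varphi\quad\text{changes by at most}\quad C\sqrt\delta\,\|\nabla\varphi\|_\infty.
\end{equation}

\step{Step 3: each stage reverses a bit.} Let $x_n$ be the value of $X_{I_1}$ at the end of stage $n$. We claim that for $Z$ large, then $A$ large, and then $\delta$ small,
\begin{equation}\label{flip}
x_{n+1}\le\eps\ \Longrightarrow\ x_n\ge2\eps,\qquad x_{n+1}\ge2\eps\ \Longrightarrow\ x_n\le\eps,
\end{equation}
for all $m$ and $n\le m$.

Suppose not. Along a family of counterexamples, let first $\delta\to0$, then $A\to\infty$, and then $Z\to\infty$. Pass to subsequences so that the finitely many masses, at the beginning of the stage and after each operation, converge. We determine the rules that the limits obey.

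By \eqref{B}, the $u_i$ are equi-integrable, uniformly in $\delta$ and $A$. With \eqref{frozen}, this has three consequences in the limit. First, masses change only when $X$ and $U$ cross the point $b$ during an operation, or by redistribution inside $I$ and inside $I'$. Second, species $4,\dots,9$ carry no net charge. Third, at the beginning of the stage species $i$ has mass $a_i$ in each of $I_1,I_2,I_3$, and mass at most $3a_i/100$ in $I_0$. Moreover, the bound on $\nabla\Phi$ in \eqref{B} and the Poisson equation show that $\sum e_iu_i\to0$ weakly as $A\to\infty$. Hence
\begin{equation}\label{neutral}
W_I=X_I+Y_I\quad\text{for each of the five intervals }I.
\end{equation}

Consider the end of an operation $(U;I|I')$. As $\delta\to0$, $\pa_r\Phi$ converges uniformly on $[1/A,4]$. By \eqref{good}, the gradient of $(u_ie^{z_i\Phi})^{1/2}$ tends to zero in $L^2(F_i)$, once the additive constant in $\Phi$ is normalized. So in the limit $u_i$ is a constant multiple of $e^{-z_i\Phi}$ on each component of $F_i$, and $-\Delta\Phi=A(u_1-u_2+u_3)$.

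On the part of $I$ where all three species are fast, $u_1-u_2+u_3$ is thus a nonincreasing function of $\Phi$. Let $\Phi_*$ be a zero of this function and $u_i^*$ the corresponding constants. If it has no zero, take $\Phi_*=\pm\infty$ and $u_i^*=0$. Then $|u_1-u_2+u_3|=\sum_{i\le3}|u_i-u_i^*|$. Test the Poisson equation with monotone approximations of $\zeta\operatorname{sign}(\Phi-\Phi_*)$, where $0\le\zeta\in C_c^\infty(I)$. This gives
\[\sum_{i\le3}\int\zeta|u_i-u_i^*|\le\frac1A\int|\nabla\zeta||\nabla\Phi|\le C_\zeta A^{-1/2}.\]
So, as $A\to\infty$, the three concentrations become constant on $I$, and likewise on $I'$. By equi-integrability, these constants are the limits of the mean concentrations.

Across $b$, the product $u_1u_2^Z$ is constant if $U=W$, and $u_1$ is proportional to $u_3^{Z^2}$ if $U=Y$. These relations, the classical Donnan equilibria, pass to the limit $A\to\infty$. Letting $Z\to\infty$, we obtain two rules:
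\begin{itemize}
\item after $(W;I|I')$, if $W$ is more concentrated in one of the two intervals, then that interval contains no $X$;
\item after $(Y;I|I')$, if $Y$ is more concentrated in one of the two intervals, then the other one contains no $X$.
\end{itemize}

We now follow the stage. The volumes of $I_1,I_2,I_3$ are in the ratio $1:7:19$. The total mass of $X$ in them is $3\eps$. By \eqref{neutral}, an operation moves as much $U$ as $X$, hence at most $3\eps$. Let $\tilde x=\lim x_{n+1}/100\le3\eps/100$ be the initial value of $X_{I_0}$.

In $(a)$, $W$ remains more concentrated in the inner interval of each operation. So afterwards $X_{I_1}=\tilde x$, $X_{I_2}=0$ and $X_{I_3}=3\eps-\tilde x$.

For $(b)$, put $g=Y_{I_1}-\frac18(Y_{I_1}+Y_{I_2})$. It is positive exactly when $Y$ is more concentrated in $I_1$ than in $I_2$, and initially $g=3/4$. The operation $(W;I_1|I_2)$ leaves $g$ unchanged. If $g>\tilde x$, then by \eqref{neutral} $W$ is more concentrated in $I_1$, so this operation puts all of $\tilde x$ into $I_2$. For $g\ge0$, the operation $(Y;I_1|I_2)$ moves the mass $\min\{g,X_{I_2}\}$ of $X$ into $I_1$, and lowers $g$ by the same amount. So each pair lowers $g$ by at most $\tilde x$, and by exactly $\tilde x$ while $g>\tilde x$. After $(b)$ we therefore have $g\ge0$ and
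\[\tfrac34-4000\tilde x\le g\le\max\{\tfrac34-4000\tilde x,\ \tilde x\}.\]

In $(c)$, the first operation moves all the $X$ of $I_3$ into $I_2$, since $Y$ remains more concentrated in $I_2$. This raises $g$ by at most $3\eps/8$. The second moves $\min\{g,X_{I_2}\}$ into $I_1$.

If $x_{n+1}\le\eps$, then $\tilde x\le10^{-4}$ and $g\ge0.35$ before the last operation. Hence $\lim x_n=3\eps$. If $x_{n+1}\ge2\eps$, then $4000\tilde x\ge0.8$, so $g\le\tilde x$ after $(b)$. Hence $\lim x_n\le2\tilde x+3\eps/8<\eps/2$. Both conclusions contradict the failure of \eqref{flip}.

\step{Step 4: conclusion.} Fix $Z,A,\delta$ so that \eqref{flip} and the construction of Section~\ref{S5} are valid. The solution $c^{(m)}$ starts with $x_{m+1}=\eps/9$. So, by \eqref{flip}, for even $m$ we have $x_1\le\eps$ for $c^{(m)}$ and $x_1\ge2\eps$ for $c^{(m+1)}$.

Let $m\to\infty$ through even integers, along a diagonal subsequence for which all switching times converge. The diffusivities converge a.e.\ to functions $d_i$ with values in $\{\delta,1/\delta\}$. The initial values converge to \eqref{trace} in $L^1$, with bounded energy, and the initial times tend to $0$. By Remark~\ref{stab}, subsequences of $c^{(m)}$ and $c^{(m+1)}$ converge to finite-energy solutions with these same diffusivities and with initial value \eqref{trace}. One has $x_1\le\eps$ and the other has $x_1\ge2\eps$. Appending them to the solution of Section~\ref{S5} proves the theorem. \qed

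\end{document}
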